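\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{S\arabic{lemma}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A sharp threshold for unimodality of the negative binomial
likelihood with unequal exposures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The negative binomial distribution is the standard model for overdispersed
counts. For identically distributed counts, Anscombe's conjecture that its
likelihood equations have at most one solution was proved in the 1970s.
However, counts usually come with unequal exposures, such as population sizes or
sequencing depths, and uniqueness has remained open in this setting. This paper
determines how unequal the exposures can be. If the largest is at most $4/3$ times
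the smallest, then the likelihood has at most one stationary point for every data
set, and a finite maximum likelihood estimate exists exactly when the counts are
overdispersed. For every larger ratio, both statements fail on some data set.
Without a bound on the ratio, the number of local maxima is unbounded. We also show
that in negative binomial regression with any design, a stationary point is a local
maximum whenever all fitted means are at least four times the shape parameter.
\end{abstract}

\section{Introduction}

The negative binomial model arises when Poisson counts have gamma distributed
rates. It underlies empirical Bayes disease mapping (Clayton and Kaldor, 1987),
the analysis of sequencing counts (Robinson and Smyth, 2008), and much of count
regression (Lawless, 1987). In these applications the mean of each count is
proportional to a known \emph{exposure}, and the shape parameter of the gamma
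distribution controls how strongly the individual rates are shrunk together. The
shape is commonly estimated by a local search on the likelihood. Since the
log-likelihood is not concave, it is not clear that such a search finds the maximum.

For equal exposures, the answer is classical. Anscombe (1950) conjectured that the
likelihood equations have one solution if the sample variance exceeds the sample
mean, and none otherwise. This was proved by Simonsen (1976, 1980) and by Levin and
Reeds (1977). Much less is known for unequal exposures. Gning and
Pierre-Loti-Viaud (2013) extended the overdispersion condition to a sufficient
condition for existence, and noted that uniqueness had been studied only for
identically distributed samples. This leaves two questions: whether the solution is
unique, and whether overdispersion is necessary for it to exist.

We answer both in terms of the ratio $\rho$ of the largest exposure to the
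smallest. The answers are affirmative for all data if $\rho\le4/3$, and negative for
some data whenever $\rho>4/3$. The positive result holds for all sample sizes and
all counts, and contains Anscombe's conjecture as the case $\rho=1$. Its proof adds
multiples of the likelihood equations to the Hessian, chosen so that each
observation can be bounded separately.

The paper is organized as follows. Section~\ref{sec:model} defines the model.
Section~\ref{sec:theory} states the results, and Section~\ref{sec:example} gives a
small example. Section~\ref{sec:discussion} discusses what remains open. All proofs
are in Section~\ref{sec:proofs}.

\section{Methodology}\label{sec:model}

\subsection{Poisson--gamma model with exposures}

Let $x_1,\dots,x_n$ be nonnegative integer counts with exposures
$e_1,\dots,e_n>0$, and put $\rho=\max_ie_i/\min_ie_i$. The model is
\[
x_i\mid\theta_i\sim\mathrm{Poisson}(e_i\theta_i),\qquad
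\theta_i\sim\mathrm{Ga}(k,\,k/\mu),
\]
independently, where $\mathrm{Ga}(a,b)$ has mean $a/b$. Marginally, $x_i$ is
negative binomial with mean $m_i=\mu e_i$ and variance $m_i+m_i^2/k$. The
log-likelihood of $(k,\mu)\in(0,\infty)^2$ is $\ell(k,\mu)=\sum_if(k,m_i;x_i)$,
where
\begin{equation}\label{eq:f}
f(k,m;x)=\sum_{j=0}^{x-1}\log(k+j)+k\log k+x\log m-(k+x)\log(k+m)-\log x!.
\end{equation}
We assume throughout that at least one count is positive, since otherwise $\ell$
has no stationary point.

\subsection{Profile likelihood and overdispersion}

For fixed $k$, the function $\ell$ has a unique maximizer $\mu(k)$
(Lemma~\ref{lem:profile}). We write $\ell^*(k)=\ell(k,\mu(k))$ for the profile
log-likelihood. Stationary points of $\ell$ correspond one-to-one to those of
$\ell^*$.

The limit $k=\infty$ is the Poisson model, with estimate
$\hat\mu=\sum_ix_i/\sum_ie_i$. We call the counts \emph{overdispersed} if $S>0$,
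where
\begin{equation}\label{eq:S}
S=\sum_{i=1}^n\big\{(x_i-\hat\mu e_i)^2-x_i\big\}.
\end{equation}
This is the numerator of the score statistic of Dean and Lawless (1989). For equal
exposures, $S>0$ says that the sample variance, with divisor $n$, exceeds the sample
mean.

\section{Theory}\label{sec:theory}

\subsection{Uniqueness for moderately unequal exposures}

The main step is a statement about curvature.

\begin{theorem}\label{thm:curv}
If $\rho\le4/3$, then the Hessian of $\ell$ is negative definite at every
stationary point.
\end{theorem}

Together with the behavior of $\ell^*$ at the two ends of its domain, this
determines the shape of the likelihood.

\begin{theorem}\label{thm:main}
Suppose $\rho\le4/3$.
\begin{enumerate}
\item[(1)] If $S>0$, then $\ell$ has exactly one stationary point
$(\hat k,\mu(\hat k))$, and it is the global maximizer. The derivative of $\ell^*$
is positive on $(0,\hat k)$ and negative on $(\hat k,\infty)$.
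\item[(2)] If $S\le0$, then $\ell$ has no stationary point, and $\ell^*$ increases
strictly to the maximized Poisson log-likelihood.
\end{enumerate}
\end{theorem}

Hence, when $\rho\le4/3$, the sign of $S$ decides whether the estimate of $k$ is
finite. If it is, bisection on the derivative of $\ell^*$ finds it.

\subsection{Sharpness of the threshold}

The constant $4/3$ cannot be increased.

\begin{theorem}\label{thm:sharp}
For every $\rho>4/3$ and every $L>0$, there is a data set with exposures in
$\{1,\rho\}$ such that
\begin{enumerate}
\item[(1)] $S<0$, and the Poisson fit is a strict local maximum of the likelihood
on $(0,\infty]\times(0,\infty)$;
\item[(2)] the global maximum is attained at a finite $k$, and its log-likelihood
exceeds that of the Poisson fit by more than $L$;
\item[(3)] $\ell$ has at least two stationary points in $(0,\infty)^2$.
\end{enumerate}
\end{theorem}

The data consist of many identical large counts at exposure $\rho$ and a single zero
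at exposure $1$. The identical counts favor the Poisson model and the zero favors
overdispersion. When the two effects cancel to first order in $1/k$, the sign of the
second-order term is that of $3\rho-4$. With widely spread exposures, the likelihood
can be far more irregular.

\begin{theorem}\label{thm:many}
For every $r\ge1$, there is a data set for which $\ell$ has at least $r$ local
maxima in $(0,\infty)^2$.
\end{theorem}

\subsection{Regression with large fitted means}

Our last result needs no condition on the exposures. Consider the regression model
$m_i=e_i\exp(z_i^\top\beta)$, where the matrix with rows $z_i^\top$ has full column
rank.

\begin{theorem}\label{thm:reg}
At any stationary point $(k,\beta)$ with $m_i\ge4k$ for all $i$, the Hessian of the
regression log-likelihood is negative definite. In the model of
Section~\ref{sec:model}, with arbitrary exposures, at most one stationary point
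satisfies $\mu\min_ie_i\ge4k$.
\end{theorem}

The condition says that every empirical Bayes estimate $E(\theta_i\mid x_i)$ gives
weight $m_i/(k+m_i)\ge4/5$ to its own observation.

\section{Example: two counts}\label{sec:example}

Two observations suffice for multimodality. Take $(x_1,x_2)=(0,45)$ and
$(e_1,e_2)=(1,9)$. The Poisson fit has means $(4.5,\,40.5)$, so $S=-4.5$ and the fit
is a local maximum. Its log-likelihood is
\[
-45+45\log40.5-\log45!\approx-7.57 .
\]
On the other hand,
\[
\ell(1,2)=-\log57-45\log(19/18)\approx-6.48 .
\]
Thus, a procedure that reports $k=\infty$ whenever $S\le0$ misses the maximum
likelihood estimate on these data.

\section{Discussion}\label{sec:discussion}

Theorems~\ref{thm:main} and~\ref{thm:sharp} identify $4/3$ as the exact exposure
ratio up to which Anscombe's conjecture holds. This is a worst-case statement, and a
particular data set with a larger ratio may well have a unimodal likelihood.

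Two questions remain. First, one of the two local maxima in
Theorem~\ref{thm:sharp} lies at $k=\infty$. We have not determined the smallest
ratio that allows two local maxima with finite $k$. Second, for a general
regression design, Theorem~\ref{thm:reg} gives only a local conclusion. A condition
on the design that guarantees global uniqueness would be useful.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Anscombe, F. J. (1950). Sampling theory of the negative binomial and
logarithmic series distributions. \emph{Biometrika} 37, 358--382.
\item Clayton, D. and J. Kaldor (1987). Empirical Bayes estimates of
age-standardized relative risks for use in disease mapping. \emph{Biometrics} 43,
671--681.
\item Dean, C. and J. F. Lawless (1989). Tests for detecting overdispersion in
Poisson regression models. \emph{J. Amer. Statist. Assoc.} 84, 467--472.
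\item Gning, L. D. and D. Pierre-Loti-Viaud (2013). On the existence of maximum
likelihood estimators in Poisson-gamma HGLM and negative binomial regression model.
\emph{Electron. J. Stat.} 7, 2577--2594.
\item Lawless, J. F. (1987). Negative binomial and mixed Poisson regression.
\emph{Canad. J. Statist.} 15, 209--225.
\item Levin, B. and J. Reeds (1977). Compound multinomial likelihood functions are
unimodal: proof of a conjecture of I. J. Good. \emph{Ann. Statist.} 5, 79--87.
\item M\"akel\"ainen, T., K. Schmidt, and G. P. H. Styan (1981). On the existence
and uniqueness of the maximum likelihood estimate of a vector-valued parameter in
fixed-size samples. \emph{Ann. Statist.} 9, 758--767.
\item Robinson, M. D. and G. K. Smyth (2008). Small-sample estimation of negative
binomial dispersion, with applications to SAGE data. \emph{Biostatistics} 9,
321--332.
\item Simonsen, W. (1976). On the solution of a maximum-likelihood equation of the
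negative binomial distribution. \emph{Scand. Actuar. J.}, 220--231. Correction
(1980), 41--42.
\end{list}}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\Large Supplementary Material}\end{center}

Section~\ref{sec:previous} compares our argument with earlier ones, and
Section~\ref{sec:proofs} contains the proofs.

\section{Differences with previous work}\label{sec:previous}

For equal exposures, $\mu(k)$ is constant in $k$, so the profile score is an
explicit function of one variable. Levin and Reeds (1977) write this function as a
Laplace transform and count its zeros by variation diminution. For unequal
exposures, $\mu(k)$ is only defined implicitly, and the mixed derivative of $\ell$
need not vanish at a stationary point. Our argument bounds this mixed derivative
together with the curvature in $k$.

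Deducing uniqueness from the curvature at stationary points is a standard device;
see M\"akel\"ainen et al.\ (1981). The sufficiency of overdispersion for existence
is known (Gning and Pierre-Loti-Viaud, 2013). We also use Binet's integral for the
digamma function and two Pad\'e-type bounds for the logarithm. These are classical,
and we verify the forms that we need.

\section{Proofs}\label{sec:proofs}

\subsection{Notation and preliminary results}

We allow observation $i$ to carry a weight $\pi_i>0$ in $\ell$, $\hat\mu$ and $S$,
and we prove Theorems~\ref{thm:curv} and~\ref{thm:main} in this generality. Weighted
averages over the observations are written $\av{\cdot}$.

For one observation with count $x$ and mean $m$, put
\[
N=k+m,\quad s=k+x,\quad \delta=x-m,\quad
\omega=\frac mN,\quad q=\frac kN=1-\omega,\quad y=\frac sN\ge q .
\]
Let $T_a=\sum_{j=0}^{x-1}(k+j)^{-a}$, and define
\[
A=kT_2-\omega-q(y-1),\qquad C=y-1-T_1-\log q .
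\]
Differentiating \eqref{eq:f} with respect to $k$ and $\eta=\log m$ gives
\begin{equation}\label{eq:deriv}
f_\eta=k(y-1),\quad f_k=-C,\quad f_{\eta\eta}=-k\omega y,\quad
f_{k\eta}=\omega(y-1),\quad f_{kk}=-A/k .
\end{equation}
Hence, the likelihood equations are
\begin{equation}\label{eq:stat}
\av{y}=1,\qquad \av{C}=0,
\end{equation}
and the Hessian at a stationary point is negative definite if and only if
\begin{equation}\label{eq:goal}
\av{A}>\frac{\av{\omega(y-1)}^2}{\av{\omega y}} .
\end{equation}

We use two representations of $A$ and $C$. First, let $R_1=T_1-\log(s/k)$ and
$R_2=T_2-(1/k-1/s)$. Since $k/s=q/y$,
\begin{equation}\label{eq:R}
A=kR_2-q\,\frac{(y-1)^2}{y},\qquad C=y-1-\log y-R_1 .
\end{equation}
Second, fix $k$, $m$ and a constant $\lambda$, and regard $\Psi=A+\lambda C$ as a
function of $x$. With $p_j=k/(k+j)$,
\begin{equation}\label{eq:incr}
\Psi(0)=-\omega^2+\lambda(-\omega-\log q),\qquad
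\Psi(j+1)-\Psi(j)=\frac1k(q-p_j)(\lambda-p_j-q).
\end{equation}

\begin{lemma}\label{lem:profile}
For any exposures, $\mu(k)$ exists, is unique and is smooth in $k$. As $k\to0$, the
derivative of $\ell^*$ is eventually positive and $\ell^*(k)\to-\infty$. The function
$P(t)=\ell^*(1/t)$ extends smoothly to $t=0$, where $P(0)$ is the maximized Poisson
log-likelihood and $P'(0)=S/2$.
\end{lemma}

\begin{proof}
By \eqref{eq:deriv}, $\ell$ is strictly concave in $\log\mu$. The score
$k\av{y-1}$ is positive for small $\mu$ and negative for large $\mu$, which proves
the first claim. The equation $\av{y}=1$ reads $\mu=\av{x/N}/\av{e/N}$. The values of
$N$ differ by at most a factor $\rho$, so $\mu(k)\le\rho\hat\mu$. The derivative of
$\ell^*$ is a positive multiple of $\av{T_1+\log q}$. As $k\to0$, this is at least
$a/k-O(\log(1/k))$ for some $a>0$, because some count is positive. This proves the
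second claim. Finally, with $t=1/k$,
\[
f=\sum_{j<x}\log(1+jt)+x\log m-(x+1/t)\log(1+mt)-\log x!,
\]
which is smooth at $t=0$. There it equals the Poisson log-probability, and its
derivative in $t$ is $\{(x-m)^2-x\}/2$. The last claim follows from the implicit
function theorem.
\end{proof}

\begin{lemma}\label{lem:elem}
Let $x\ge1$ be an integer and $0<\lambda<2$. Define
\[
B(r)=2r-\lambda-\frac{\lambda r}{3k+r},\qquad r_x=\frac{s+k+1}{2s}.
\]
Then
\begin{enumerate}
\item[(1)] $y-1-\log y\ge 3(y-1)^2/\{2(2y+1)\}$ for all $y>0$;
\item[(2)] $kR_2>R_1>0$;
\item[(3)] $B$ is increasing on $[1/2,\infty)$, and
$kR_2-\lambda R_1\ge xB(r_x)/(2ks)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The difference of the two sides vanishes at $y=1$ and has derivative
$(y-1)^3/\{y(2y+1)^2\}$.

(2) Let $\Lambda(\tau)=(1-e^{-\tau})^{-1}-\tau^{-1}$. This function is positive,
and it is increasing because
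$\Lambda'(\tau)=\tau^{-2}-\{2\sinh(\tau/2)\}^{-2}>0$. Put
$g(\tau)=(1-e^{-x\tau})\Lambda(\tau)$, which is also positive and increasing. Then
$R_1=\int_0^\infty e^{-k\tau}g(\tau)\,d\tau>0$ and
$R_2=\int_0^\infty e^{-k\tau}\tau g(\tau)\,d\tau$. Integration by parts gives
$kR_2-R_1=\int_0^\infty e^{-k\tau}\tau g'(\tau)\,d\tau>0$.

(3) For $r\ge1/2$, we have $B'(r)=2-3k\lambda/(3k+r)^2\ge2-\lambda/(4r)>0$. For
$0\le j<x$, let $v_j=1/(k+j)$ and $w_j=v_j-v_{j+1}=v_j^2/(1+v_j)$, with $v_x=1/s$.
Put $W=\sum_jw_j=x/(ks)$. Then
\[
R_2=\sum_jw_jv_j,\qquad R_1=\sum_j\{v_j-\log(1+v_j)\}.
\]
For $v\ge0$,
\[
v-\log(1+v)\le\frac{v^2}{2(1+v)}\Big(1+\frac v{3+v}\Big),
\]
since the right side minus the left vanishes at $0$ and has derivative
$v^3/\{(1+v)^2(3+v)^2\}$. Let $r=kR_2/W$. Jensen's inequality for the concave
function $v/(3+v)$ yields $R_1\le(W/2)\{1+r/(3k+r)\}$. Therefore,
$kR_2-\lambda R_1\ge WB(r)/2$.

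It remains to show that $r\ge r_x$, since $r_x>1/2$. We have
$2w_jv_j=v_j^2-v_{j+1}^2+w_j^2$, and $\sum_jw_j^2\ge W^2/x$ by the Cauchy--Schwarz
inequality. Summing over $j$ gives $2R_2\ge W\{1/k+1/s+1/(ks)\}$, which is
$r\ge r_x$.
\end{proof}

\subsection{An inequality for a single observation}

The next two lemmas are used in the proof of Theorem~\ref{thm:curv}. In both,
\begin{equation}\label{eq:u}
0\le u\le\frac q{3+q},\qquad c=\omega(1-u),\qquad \lambda=2-\frac43c .
\end{equation}
Note that $u\le1/4$, $c\ge3\omega/(3+q)\ge 3\omega/4$, and $2/3<\lambda<2$.

\begin{lemma}\label{lem:G}
Suppose $m\ge1$ and $q\ge1/5$. Let $x=m+\delta$ be real, with $0\le\delta\le1$.
Then
\[
G:=\frac23q\delta^2\Big(1+\frac{5u\omega s}{4x}\Big)+sB(r_x)
>\max\Big\{0,\;q\Big(\frac13-\delta\Big)\Big\}.
\]
\end{lemma}

\begin{proof}
Since $\partial\lambda/\partial u=4\omega/3$ and $q\delta^2\le x$, we have
$\partial G/\partial u\le\frac56\omega s-\frac43\omega s<0$. It therefore suffices to
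take $u=q/(3+q)$, in which case
\[
\lambda=\frac{2+6q}{3+q}=1+q-\frac{\omega^2}{3+q}.
\]
Using $k=q(s-\delta)$ and $\omega s=m+\omega\delta$,
\[
s(2r_x-\lambda)=(1+q-\lambda)s+1-q\delta
=1-q\delta+\frac{\omega(m+\omega\delta)}{3+q}.
\]
Since $\delta\le1$, we have $(k+1)/s\ge q$, that is, $r_x\ge(1+q)/2$. As
$k=mq/\omega$, this gives
\[
\frac{sr_x}{3k+r_x}\le\frac{2k+x+1}{6k+1+q}
=\frac13+\omega\,\frac{m+\delta+(2-q)/3}{6mq+1-q^2}.
\]
Combining the last three displays,
\begin{equation}\label{eq:H}
sB(r_x)\ge q\Big(\frac13-\delta\Big)+\frac{\omega H}{3+q},\qquad
H=\frac{7+q}3+m+\omega\delta-F,
\end{equation}
where
\[
F=(2+6q)\,\frac{m+\delta+(2-q)/3}{6mq+1-q^2}.
\]

We claim that $H\ge1/3$. For fixed $q$ and $\delta$, the function $F$ is monotone in
$m\ge1$, with limit $1+1/(3q)\le8/3$. If $F\le8/3$, then $H\ge2/3$. Otherwise $F$ is
decreasing in $m$, so $H$ is at least its value at $m=1$. At $m=1$, the coefficient
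of $\delta$ in $H$ is $\omega-(2+6q)/(1+6q-q^2)<0$, so the minimum is at $\delta=1$.
There,
\[
3H-1=12-2q-\frac{(2+6q)(8-q)}{1+6q-q^2}
=\frac{2q^3-18q^2+24q-4}{1+6q-q^2}.
\]
The numerator is concave on $[1/5,1]$ and equals $12/125$ and $4$ at the endpoints.
This proves the claim.

By \eqref{eq:H},
\[
G\ge q\Big\{\frac23(1+\zeta)\delta^2-\delta+\frac13\Big\}+\frac\omega{12},\qquad
\zeta=\frac{5q}{4(3+q)}\cdot\frac{m+\omega\delta}{m+\delta}
\ge\frac{5q(2-q)}{8(3+q)},
\]
where the last step uses $m\ge\delta$. In particular, $G>q(1/3-\delta)$. The
expression in braces is at least $1/3-3/\{8(1+\zeta)\}$. If $q\ge1/2$, then
$5q(2-q)\ge3+q$, so $\zeta\ge1/8$ and the expression is nonnegative. If $q<1/2$, it
is at least $-1/24$, and $q/24<\omega/12$. In both cases, $G>0$.
\end{proof}

\begin{lemma}\label{lem:point}
Assume \eqref{eq:u} and $c>1/(2k+1)$. Define
\[
\Phi(x)=A+\lambda C-\omega u^2\,\frac{(y-1)^2}{y}.
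\]
Then $\Phi(0)\ge0$, and $\Phi(x)>0$ for every integer $x\ge1$.
\end{lemma}

\begin{proof}
\emph{Step 1: a lower bound.} Apply \eqref{eq:R} and Lemma~\ref{lem:elem}(1). Since
$3\lambda y-2q(2y+1)=2(y-q)+4\omega uy$ and $(y-q)/y=x/s$, we obtain
\begin{equation}\label{eq:lower}
\Phi(x)\ge\frac{(y-1)^2}{2y+1}\Big(\frac xs+\sigma\omega u\Big)+kR_2-\lambda R_1,
\qquad \sigma=2-u\Big(2+\frac1y\Big).
\end{equation}
Here $\sigma>0$, because $y\ge q$ implies $u(2+1/y)\le(2q+1)/(3+q)<1$. Moreover,
$\sigma\ge5/4$ when $y\ge1$.

At $x=0$ we have $R_1=R_2=0$, so $\Phi(0)\ge0$. If $q\le1/5$, then $c\ge3/4$ and
$\lambda\le1$, so $\Phi(x)>0$ for $x\ge1$ by Lemma~\ref{lem:elem}(2). From now on,
assume $q>1/5$.

For $x\ge1$, put $\widetilde\Phi(x)=2ks^2\Phi(x)/x$. By \eqref{eq:lower} and
Lemma~\ref{lem:elem}(3),
\begin{equation}\label{eq:tilde}
\widetilde\Phi(x)\ge sB(r_x),\qquad\text{and}\qquad
\widetilde\Phi(x)\ge G\quad\text{if }\delta\ge0 .
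\end{equation}
The second bound uses
$2ks(y-1)^2/(2y+1)=2q\delta^2s/(3N+2\delta)\ge\frac23q\delta^2$ for $\delta\ge0$.

\emph{Step 2: counts below the mean.} Suppose $1\le x<m$. Then $r_x>r_m>1/2$, so
$B(r_x)>B(r_m)$. Lemma~\ref{lem:G} with $\delta=0$ gives $B(r_m)>0$. Hence
$\Phi(x)>0$.

\emph{Step 3: the count $x=\lceil m\rceil$.} We show that
\begin{equation}\label{eq:margin}
\widetilde\Phi(x)>0\qquad\text{and}\qquad
\widetilde\Phi(x)\ge q\Big(\frac13-\delta\Big).
\end{equation}
For $m\ge1$, this follows from Lemma~\ref{lem:G} and \eqref{eq:tilde}. For $m<1$, we
have $x=1$, $r_x=1$ and $\delta=1-m$, so that
\[
sB(1)=\frac{k+1}{3k+1}\Big\{\frac43c\,(3k+2)-2\Big\}.
\]
The expression in braces is positive because $c>1/(2k+1)$. Since $4c/3\ge\omega$, it
is also at least $\omega(3k+2)-2=q(3m-2)=3q(1/3-\delta)$. As
$(k+1)/(3k+1)>1/3$, this proves \eqref{eq:margin}.

\emph{Step 4: larger counts.} Let $j\ge m$ be an integer, with $\delta=j-m$ and
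$s=k+j$. In \eqref{eq:incr}, we have $q-p_j=q\delta/s$ and
\[
\lambda-p_j-q\ge\lambda-2q=\frac{\omega(2+4u)}3\ge16\,\omega u^2,
\]
where the last step uses $u\le1/4$. When the count increases from $j$ to $j+1$, the
quantity $(y-1)^2/y=y-2+1/y$ increases by
\[
\frac1N\Big\{1-\frac{N^2}{s(s+1)}\Big\}
\le\frac1N\Big(\frac\delta s+\frac{\delta+1}{s+1}\Big)\le\frac{2\delta+1}{Ns}.
\]
Since $q/k=1/N$, it follows that
\begin{equation}\label{eq:mono}
\Phi(j+1)-\Phi(j)\ge\frac{\omega u^2}{Ns}\,(14\delta-1).
\end{equation}
Thus $\Phi(j+1)\ge\Phi(j)$ whenever $\delta\ge1/14$. If $\delta<1/14$, then
$j=\lceil m\rceil$, and \eqref{eq:margin} gives $\widetilde\Phi(j)>q/4$. Since
$j/s\ge\omega$, this implies $\Phi(j)>\omega/(8Ns)$. The right side of
\eqref{eq:mono} is at least $-\omega/(16Ns)$, so $\Phi(j+1)>0$. By induction from
Step 3, $\Phi(x)>0$ for all $x\ge\lceil m\rceil$.
\end{proof}

\subsection{Proofs of the main results}

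\noindent\textbf{Proof of Theorem~\ref{thm:curv}.}
Fix a stationary point. Let $m_-=\min_im_i$ and $m_+=4m_-/3$, so that every $m_i$
lies in $[m_-,m_+]$. Put $c=m_-/(k+m_-)$ and $M=m_+/(k+m_+)$. Then
$c\le\omega\le M$ for every observation, and
\begin{equation}\label{eq:Mc}
M-c=\tfrac13c(1-M).
\end{equation}
By \eqref{eq:stat}, $\av{\omega(y-1)}=\av{(\omega-c)(y-1)}$ and
$\av{A}=\av{A+\lambda C}$ for every constant $\lambda$. We prove \eqref{eq:goal} in
two cases.

\emph{Case 1: $m_->1/2$.} Then $c>1/(2k+1)$. For each observation, let
$u=1-c/\omega$. Since $m_-\ge3m/4$, we have $c\ge3\omega/(3+q)$. Hence \eqref{eq:u}
holds, with the same $c$ and $\lambda$ for all observations. The Cauchy--Schwarz
inequality gives
\[
\av{(\omega-c)(y-1)}^2\le\av{\omega y}\,
\Big\langle\omega u^2\frac{(y-1)^2}y\Big\rangle .
\]
Therefore, the left side of \eqref{eq:goal} minus the right side is at least
$\av{\Phi}$. This is positive by Lemma~\ref{lem:point}, since some count is positive.

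\emph{Case 2: $m_-\le1/2$.} Let $\vartheta=1/(k+1)$ and
$\lambda=2-\vartheta=1+p_1$. Then
\[
(q-p_j)(\lambda-p_j-q)=(1-p_j)(p_1-p_j)+\omega(q-p_1).
\]
The first term is nonnegative for every integer $j\ge0$, and
$q-p_1=\vartheta q(1-m)$. Summing the increments in \eqref{eq:incr} and using
$y-q=xq/k$, we get
\[
\Psi(x)\ge\Psi(0)+\vartheta c\,(1-m_+)(y-q).
\]
Next, $\omega\ge m_-/(k+1/2)$ and $\lambda=(2k+1)\vartheta$, so
$\lambda\omega\ge2m_-\vartheta=\frac32m_+\vartheta$. Since
$-\omega-\log q\ge\omega^2/2+\omega^3/3$,
\[
\Psi(0)\ge-\frac{\vartheta\omega^2}2+\frac{\lambda\omega^3}3
\ge-\frac{\vartheta\omega^2}2(1-m_+)\ge-\frac{\vartheta M\omega}2(1-m_+).
\]
By \eqref{eq:stat}, $\av{y-q}=\av{\omega}$. Using $m_+\le2/3$ and $M\le4c/3$, we
conclude that
\begin{equation}\label{eq:case2}
\av{A}=\av{\Psi}\ge\vartheta(1-m_+)\Big(c-\frac M2\Big)\av{\omega}
\ge\frac{\vartheta c}9\av{\omega}.
\end{equation}

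For the other side of \eqref{eq:goal}, write
\[
\av{\omega(y-1)}=\av{(\omega-c)(y-q)}-\av{(\omega-c)\omega}.
\]
Both terms on the right lie in $[0,(M-c)\av{\omega}]$. Also, $\av{\omega y}\ge c$
and $\av{\omega}\le M$. Thus, by \eqref{eq:Mc},
\[
\frac{\av{\omega(y-1)}^2}{\av{\omega y}}\le\frac{(M-c)^2M}{c}\av{\omega}
=\frac{cM(1-M)^2}9\av{\omega}.
\]
Finally, $M(1-M)=km_+/(k+m_+)^2<\vartheta$, because
\[
(k+m_+)^2-k(k+1)m_+=k^2(1-m_+)+km_++m_+^2>0 .
\]
Comparing with \eqref{eq:case2} proves \eqref{eq:goal}.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
Let $P$ be as in Lemma~\ref{lem:profile}. The second derivative of the profile is a
Schur complement of the Hessian. Hence, by Theorem~\ref{thm:curv}, $P''(t)<0$ at
every zero $t>0$ of $P'$. It follows that $P'$ has at most one zero in $(0,\infty)$,
and that if it has one, $P'$ is positive before it and negative after it. By
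Lemma~\ref{lem:profile}, $P'(t)<0$ for large $t$ and $P'(0)=S/2$. So a zero exists if
$S>0$, and there is none if $S<0$. This proves the theorem for $S\ne0$.

Suppose that $S=0$ and that a stationary point exists. Add an observation with count
$x$, exposure $e_1$ and weight $\pi\ge0$, which leaves $\rho$ unchanged. With
$m=\hat\mu e_1$, differentiating \eqref{eq:S} gives
\[
\frac{dS}{d\pi}\Big|_{\pi=0}=(x-m)^2-x-2\kappa(x-m),\qquad
\kappa=\frac{\sum_i\pi_i(x_i-\hat\mu e_i)\hat\mu e_i}{\sum_i\pi_i\hat\mu e_i}.
\]
This nonconstant quadratic in $x$ has mean zero under $\mathrm{Poisson}(m)$, so it is
negative at some integer $x\ge0$. For that $x$ and small $\pi>0$, the enlarged data
set has $S<0$. But the stationary point is nondegenerate, so it persists for small
$\pi$ by the implicit function theorem. This contradicts the case $S<0$.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:sharp}.}
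For $\alpha,\phi>0$, define
\[
D(\alpha,\phi)=\frac1\rho-\frac1\phi\log\Big(1+\frac\phi\rho\Big)
-\frac\alpha2\log(1+\phi).
\]
As $\phi\to0$,
\[
D(\rho^{-2},\phi)=\frac{3\rho-4}{12\rho^3}\,\phi^2+O(\phi^3).
\]
Since $\rho>4/3$, we can fix $\phi>0$ and then $\alpha>\rho^{-2}$ such that
$D(\alpha,\phi)>0$.

For a large integer $h$, take one count $0$ with exposure $1$, and
$J=\lceil\alpha h\rceil$ counts equal to $h$ with exposure $\rho$. Then
$\hat\mu=Jh/(J\rho+1)=h/\rho+O(1)$, and
\[
S=\hat\mu^2+J(h-\rho\hat\mu)^2-Jh=(\rho^{-2}-\alpha)h^2+O(h).
\]
For large $h$ this is negative, which gives (1) by Lemma~\ref{lem:profile}.

With $z=1/(J\rho)$, the Poisson log-likelihood at $\hat\mu$ exceeds its value at
$\mu=h/\rho$ by $Jh\{z-\log(1+z)\}=O(1)$. Now keep $\mu=h/\rho$ and change $k$ from
$\infty$ to $h/\phi$. The contribution of the zero count increases by
$h/\rho-(h/\phi)\log(1+\phi/\rho)$. The contribution of each other count increases by
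\[
\sum_{j=0}^{h-1}\log\Big(1+\frac{j\phi}h\Big)
-\int_0^h\log\Big(1+\frac{v\phi}h\Big)dv=-\frac12\log(1+\phi)+O(1/h),
\]
by the trapezoidal rule. Therefore, $P(\phi/h)-P(0)\ge hD(\alpha,\phi)-O(1)$, which
exceeds $L$ for large $h$. Since $P'(0)<0$ and $P(t)\to-\infty$ as $t\to\infty$, the
function $P$ attains its global maximum at some $t^*\in(0,\infty)$ and has a local
minimum in $(0,t^*)$. This proves (2) and (3).\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:many}.}
Call a compact rectangle in $(0,\infty)^2$ \emph{trapping} if the maximum of $\ell$
over it exceeds the maximum over its boundary. Such a rectangle contains a local
maximum. Starting from the empty data set, we add one trapping rectangle at a time.

Suppose a data set has $r\ge0$ disjoint trapping rectangles. Take $K$ copies of it,
and add two observations with exposure $h^2$ and counts $h^2\pm2h$, where $h$ is a
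large integer. By Stirling's formula, the log-likelihood of each new observation,
plus $2\log h$, converges as $h\to\infty$ to the log-density of
$\mathrm{Ga}(k,k/\mu)$ at $1$, uniformly on compact sets. We can therefore fix $K$ so
large that the $r$ rectangles remain trapping for all large $h$.

Now put $k=h^2/\phi$ and $\mu=1+a/h$, with $(\phi,a)\in[1,5]\times[-1,1]$. Uniformly
on this set, the log-likelihood of the old observations converges to its Poisson
value at $\mu=1$. By Stirling's formula, that of the two new observations equals
\[
-\log(2\pi h^2)-\log(1+\phi)-\frac{4+a^2}{1+\phi}+o(1),
\]
again uniformly. The leading part has its unique maximum at the interior point
$(\phi,a)=(3,0)$. For large $h$, this gives a further trapping rectangle, disjoint
from the others.\qed

\medskip
\noindent\textbf{Proof of Theorem~\ref{thm:reg}.}
By \eqref{eq:deriv} and the rank condition, the Hessian is negative on nonzero
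directions that leave $k$ fixed. Every other direction is a multiple of
$(dk,d\beta)=(k,-b)$. With $b_i=z_i^\top b$, the Hessian in this direction equals
$-kQ$, where
\[
Q=\sum_i\big\{A_i+2b_i\omega_i(y_i-1)+b_i^2\omega_iy_i\big\}.
\]
The likelihood equations give $\sum_iC_i=0$ and $\sum_ib_i(y_i-1)=0$. Hence,
\[
Q=\sum_i\big\{A_i+C_i-2b_iq_i(y_i-1)+b_i^2\omega_iy_i\big\}.
\]
Minimizing over $b_i$ and applying \eqref{eq:R}, each summand is at least
\begin{equation}\label{eq:reg}
\frac{(y-1)^2}{y}\Big\{I(y)-\frac q\omega\Big\}+kR_2-R_1,\qquad
I(y)=\int_0^1\frac{vy}{1-v+vy}\,dv,
\end{equation}
where we used $y-1-\log y=(y-1)^2I(y)/y$. The function $I$ is increasing and
$y\ge q$. Moreover, $I(q)=q(-\omega-\log q)/\omega^2$, which exceeds $q/\omega$
exactly when $-\log q>2(1-q)$. This holds for $q\le1/5$, since $-\log q+2q$ is
decreasing there and $\log5>8/5$. The hypothesis $m\ge4k$ is the same as $q\le1/5$.
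So \eqref{eq:reg} is positive for $x=0$, where $y=q\neq1$. It is positive for
$x\ge1$ by Lemma~\ref{lem:elem}(2). Thus $Q>0$.

For the second claim, put $\nu=k/\mu(k)$. The equation $\av{y}=1$ reads
$\av{(1+x/k)\,\nu/(\nu+e)}=1$. Its left side is increasing in $\nu$ and decreasing in
$k$, so $\nu$ is increasing in $k$. Hence, the set of $k$ with
$\mu(k)\min_ie_i\ge4k$ is an interval. On this interval, $\ell^*$ has a negative
second derivative at each stationary point, so it has at most one.\qed

\end{document}
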